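\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[A short proof of the Khukhro--Moens theorems]{A short proof of the Khukhro--Moens theorems on fixed-point-free automorphisms satisfying a~polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite group; fixed-point-free automorphism; Fitting height; minimal polynomial}

\begin{abstract}
Let a finite group $G$ have a fixed-point-free automorphism that is annihilated by a polynomial $f(x)\in\mathbb Z[x]$ of degree $d\geqslant1$ on all characteristic elementary abelian sections. Khukhro and Moens bounded the Fitting height of $G$ by $2+112d^2$ when $f(x)$ is primitive, and by $2+\irr(f)^2$ when $|G|$ avoids finitely many primes determined by $f(x)$; here $\irr(f)$ counts the distinct irreducible factors of $f(x)$. We derive both theorems from one elementary proposition, without the theorems of Hall--Higman, Shult--Gross--Berger and Dade--Jabara on which the original proof rests. The bounds improve to $1+43(\log_2d)^2$ and $\irr(f)$, and the second of these is best possible.
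\end{abstract}
\maketitle

\section{Introduction}

Let $\varphi$ be an automorphism of a finite group $G$ that is \emph{fixed-point-free}, meaning that $C_G(\varphi)=1$. Then $G$ is nilpotent if $|\varphi|$ is a prime (Thompson~\cite{tho}), and soluble in any case (Rowley~\cite{row}, using the classification of finite simple groups). Write $h(G)$ for the Fitting height and $\alpha$ for the composition length of $\langle\varphi\rangle$. When $|\varphi|$ and $|G|$ are coprime, the work of Shult~\cite{shu}, Gross~\cite{gro} and Berger~\cite{ber} gives $h(G)\leqslant\alpha$. Without coprimeness, Dade~\cite{dad} obtained a bound exponential in $\alpha$, which Jabara~\cite{jab} lowered to $7\alpha^2$. Very recently Ercan and G\"ulo\u{g}lu~\cite{erc-gul}, developing ideas of Turull and Yang, proved that $h(G)\leqslant\alpha$ if $|G|$ is odd.

Moens~\cite{moe} (see also~\cite{bur-moe}) proposed to bound $h(G)$ in terms of a polynomial satisfied by $\varphi$ instead. The following notion comes from the paper of Khukhro and Moens~\cite{khu-moe}.

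\begin{definition}
An \emph{elementary abelian identity} of $\varphi$ is a polynomial $f(x)\in\mathbb Z[x]$ such that $f(\varphi)=0$ on each characteristic elementary abelian section of $G$, the section being written additively.
\end{definition}

Call $f(x)$ \emph{primitive} if no prime divides all its coefficients, and let $\irr(f)$ be the number of its distinct irreducible factors. The main results of~\cite{khu-moe}, Theorems~1.4 and~1.5 there, are the following two statements with the larger bounds $2+112d^2$ and $2+\irr(f)^2$.

\begin{theorem}\label{t-deg}
Let $\varphi$ be a fixed-point-free automorphism of a finite (soluble) group $G\ne1$. If $\varphi$ has a primitive elementary abelian identity of degree $d$, then $d\geqslant 1$ and
$$h(G)\leqslant 1+43(\log_2d)^2 .$$
\end{theorem}

\begin{theorem}\label{t-irr}
For every non-zero $f(x)\in\mathbb Z[x]$ there is a finite set of primes $\sigma(f)$ with the following property. If a finite (soluble) group $G$ of order divisible by no prime in $\sigma(f)$ has a fixed-point-free automorphism with elementary abelian identity $f(x)$, then $h(G)\leqslant\irr(f)$.
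\end{theorem}

Our set $\sigma(f)$ is contained in the one used in~\cite{khu-moe} (Remark~\ref{r-sigma}). The second bound is attained, and the first cannot be lowered below $\log_2(d+1)$ (Remark~\ref{r-sharp}).

The proof in~\cite{khu-moe} first bounds the order of $\varphi$ on large sections of $G$, one prime at a time. This uses Theorem~B of Hall and Higman~\cite{ha-hi}, non-modular analogues of it, and an estimate for the prime counting function. The first theorem is then deduced from the Dade--Jabara theorem. The second needs a further induction, a further round of Hall--Higman arguments, and the Shult--Gross--Berger theorem. We use none of these results. Once $G$ is known to be soluble, we need only textbook facts and the classical bound for the derived length of a soluble linear group (Theorem~\ref{t-zas}).

The idea is to follow the Jordan blocks of $\varphi$ from one chief factor of $G\langle\varphi\rangle$ to another. For a chief factor $V$, let $\omega(V)$ be the largest order of a Jordan block of $\varphi$ on $V$, and let $\beta(V)$ be the largest degree of a binomial $x^l-\gamma$ dividing the minimal polynomial. The absence of fixed points gives $\omega(V)\geqslant2\beta(V)$. On the other hand, if $G$ acts non-trivially on $V$, then there is a chief factor $X$, not much higher in the Fitting series, with $\omega(X)\leqslant\beta(V)$. So $\beta$ is at least halved at each step, and there are at most $\log_2d$ steps. There is no distinction between modular and non-modular cases, and Fermat and Mersenne primes play no role.

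Several ingredients are borrowed. Computing the dimension of a centralizer in two ways is the device of Hall and Higman~\cite{ha-hi}, also used in~\cite[Lemma~3.2]{khu-moe}. Lemma~\ref{l-count} applies it to an element of arbitrary order and to a power of that element at once, and asks only for a crude estimate. The rank estimate inside Lemma~\ref{l-small} is due to Flavell, Guest and Guralnick~\cite[Lemma~3.4]{fgg}. Divisors of $f(x)$ that are polynomials in $x^l$ already appear in the work of Moens; see~\cite{bur-moe}. Passing from layer to layer by means of orbits on homogeneous components is the usual method of the subject, from~\cite{shu} to~\cite{erc-gul}.

\section{Preliminaries}

We write $F(G)=F_1(G)$ for the Fitting subgroup and $F_c(G)$ for the terms of the Fitting series, with $F_0(G)=1$. Recall that $F_c(G)$ contains every subnormal subgroup of Fitting height at most $c$, and that $C_G(F(G))\leqslant F(G)$ if $G$ is soluble. A group of automorphisms of a finite abelian group that \emph{stabilizes} a series, that is, acts trivially on its factors, is nilpotent.

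\begin{theorem}[Zassenhaus, Huppert~\cite{hup}]\label{t-zas}
A soluble group of $n\times n$ matrices over a field has derived length at most $2n$.
\end{theorem}

We need only the resulting bound $2n$ for the Fitting height; the exact bound is in~\cite{fri-new}.

Let $\varphi$ be a linear transformation of finite order of a finite-dimensional space $X\ne0$ over a field of characteristic $p>0$. Eigenvalues, Jordan blocks and divisors of the minimal polynomial are always taken over the algebraic closure. We denote by
\begin{itemize}
\item $\omega(X)$ the largest multiplicative order of a Jordan block of $\varphi$;
\item $\beta(X)$ the largest $l\geqslant1$ for which some binomial $x^l-\gamma$ divides the minimal polynomial of $\varphi$.
\end{itemize}
The order of a block of size $j$ with eigenvalue $\xi$ is the least $l$ such that $(x-\xi)^j$ divides $x^l-1$. It is the order of $\xi$ times the least power of $p$ that is at least~$j$.

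\begin{lemma}\label{l-double}
If $1$ is not an eigenvalue of $\varphi$, then $\omega(X)\geqslant2\beta(X)$. If also $p\nmid\beta(X)$, then some eigenvalue has order at least $2\beta(X)$.
\end{lemma}

\begin{proof}
Let $x^l-\gamma$ divide the minimal polynomial, where $l=\beta(X)=l'q$ and $q$ is the $p$-part of $l$. Then $\gamma$ is a root of unity of some order $e\geqslant2$. Raising to the $l$-th power maps the cyclic group of $l'e$-th roots of unity onto $\langle\gamma\rangle$, so some generator $\xi$ of this group has $\xi^l=\gamma$. As $(x-\xi)^q$ divides $x^l-\gamma$, there is a block with eigenvalue $\xi$ and size at least $q$. Its order is at least $l'eq\geqslant2l$. If $q=1$, then $\xi$ itself has order $le$.
\end{proof}

The next lemma is our way of bounding $\omega$ from above.

\begin{lemma}\label{l-cover}
Let $N$ be a normal subgroup of a finite soluble group $H$, and let $\varphi\in H$. Let $\mathcal L$ be a non-empty family of normal subgroups of $N$ that is closed under conjugation by $H$. Suppose that each $L\in\mathcal L$ contains $[N,\varphi^l]$ for some $l\in\{1,\dots,n\}$ depending on $L$. Then $\omega(X)\leqslant n$ for every chief factor $X$ of $H$ between $\bigcap\mathcal L$ and $N$.
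\end{lemma}

\begin{proof}
Let $N=N_0>N_1>\dots>1$ be part of a chief series of $H$. The subgroups $M_j=\bigcap_{L}N_jL$ are normal in $H$ and descend from $N$ to $\bigcap\mathcal L$. By the Jordan--H\"older theorem we may assume that $X$ is a section of some $S=M_j/M_{j+1}$. This group embeds in $\prod_LN_jL/N_{j+1}L$, so it is an elementary abelian $p$-group for some $p$. If $[N,\varphi^l]\leqslant L$, then $[S,\varphi^l]$ has trivial component at $L$. Hence $S$ embeds in $\bigoplus_{l\leqslant n}S/[S,\varphi^l]$, and the minimal polynomial of $\varphi$ on $X$ divides the least common multiple of $x-1,\dots,x^n-1$ in $\mathbb F_p[x]$. A power of $x-\xi$ dividing this multiple divides one of the $x^l-1$, so every block has order at most~$n$.
\end{proof}

The following structure is standard.

\begin{lemma}\label{l-class2}
Let $G$ be a soluble normal subgroup of a finite group $H$, and let $A$ be maximal among the abelian normal subgroups of $H$ contained in $G$. Put $N=C_G(A)$ and $F=F(N)$. Then $F/A$ is abelian, $C_N(F)=Z(F)=A$, and $C_N(F/A)=F$.
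\end{lemma}

\begin{proof}
By maximality, every abelian normal subgroup of $H$ inside $N$ lies in $A\leqslant Z(N)$. Thus $C_N(F)=Z(F)=A$. If $F$ had class $i\geqslant3$, the $(i-1)$-th term of its lower central series would be abelian but not central; so $F/A$ is abelian. Finally, $D=C_N(F/A)$ contains $F$, and $[D,D]\leqslant C_N(F)=A$ by the three subgroup lemma. So $D$ is nilpotent and $D=F$.
\end{proof}

An automorphism that moves little lies low in the Fitting series.

\begin{lemma}\label{l-small}
Let $E$ be a soluble group of automorphisms of a finite abelian group $W$. If $y\in E$ and $|[W,y]|\leqslant t$, where $t\geqslant2$, then $y\in F_c(E)$ for $c=\lfloor1+8\log_2t\rfloor$.
\end{lemma}

\begin{proof}
Let $M$ be minimal among the subnormal subgroups of $E$ containing $y$. Then $M$ is generated by the $M$-conjugates of $y$, and it suffices to show that $h(M)\leqslant c$. Take an $M$-invariant series of $W$ with elementary abelian factors, extend the scalars of each factor to an algebraic closure, and let $Y$ run over the composition factors of the resulting $M$-modules. On each $Y$, the rank $\rho$ of $y-1$ is at most $\log_2t$. We claim that $\dim Y\leqslant4\rho$ if $\dim Y>1$.

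Suppose that $Y$ is imprimitive, and take a system of imprimitivity with the least number $r>1$ of summands. Then $M$ induces a soluble primitive permutation group on the summands, and $y$ acts non-trivially. Such a group is affine, so $y$ moves at least $r/2$ summands. The fixed space of $y$ in the sum of a non-trivial cycle has at most half the dimension of that sum. Hence $\rho\geqslant\frac14\dim Y$.

If $Y$ is primitive, the abelian normal subgroups of the image $\bar M\leqslant\GL(Y)$ are scalar. By Lemma~\ref{l-class2}, the group $F(\bar M)$ has scalar centralizer in $\bar M$ and scalar derived subgroup. As $y$ is not scalar, some $[y,g]$ or $[y,g,g']$ with $g,g'\in F(\bar M)$ is a scalar different from $1$. It is a product of at most four conjugates of $y^{\pm1}$, whence $\dim Y\leqslant4\rho$.

By Theorem~\ref{t-zas}, $h(M/C_M(Y))\leqslant8\log_2t$ for all $Y$. The intersection of the $C_M(Y)$ stabilizes a series of $W$ and is nilpotent. Thus $h(M)\leqslant c$.
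\end{proof}

\section{A Hall--Higman type lemma}

\begin{lemma}\label{l-count}
Let $U$ be a finite-dimensional space over an algebraically closed field $k$ of characteristic $p>0$, and let $F$ be a finite irreducible subgroup of $\GL(U)$ such that $W=F/Z(F)$ is abelian. Let $\psi\in\GL(U)$ normalize $F$ and have minimal polynomial of degree at most $d$. Suppose that $m$ is a positive integer such that
$$|[W,\psi^i]|>2d^4\qquad\text{whenever }m\nmid i.$$
Then some binomial $x^m-\gamma$ divides the minimal polynomial of $\psi$.
\end{lemma}

\begin{proof}
Suppose not. Let $z$ and $z_m$ be the dimensions of the centralizers of $\psi$ and $\psi^m$ in $\End U$. We compare them in two ways.

First we use Jordan blocks. Let $a(\xi,i)$ be the number of blocks of $\psi$ with eigenvalue $\xi$ and size at least $i$. At most $d$ of these numbers are non-zero, their sum is $\dim U$, and the sum of their squares is $z$ by Frobenius's formula for the dimension of a centralizer. Let $q$ be the $p$-part of $m$. Since $x^m-\gamma=\prod_{\xi^m=\gamma}(x-\xi)^q$, the number of blocks of $\psi^m$ with eigenvalue $\gamma$ and size at least $j$ is
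$$\dim\ker(\psi^m-\gamma)^j-\dim\ker(\psi^m-\gamma)^{j-1}=\sum_{\xi^m=\gamma}\ \sum_{(j-1)q<i\leqslant jq}a(\xi,i).$$
This sum has $m$ terms. By assumption $a(\xi,q)=0$ for one of these $\xi$, and then $a(\xi,jq)=0$. So at most $e=\min\{m-1,d\}$ terms are non-zero. Each $a(\xi,i)$ occurs in exactly one such sum, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{e-cs}
(\dim U)^2\leqslant dz,\qquad z_m\leqslant ez.
\end{equation}

Next we use the group $F$. Its centre is scalar, so each coset $w\in W$ spans a line in $\End U$, and these lines span $\End U$ by Burnside's theorem. They are independent, because $F$ acts on them by conjugation through the distinct characters $g\mapsto[w,g]$. In particular, $|W|=(\dim U)^2$.

Conjugation by $\psi$ permutes the lines as it permutes $W$. The sum of the lines in one orbit contributes $0$ or $1$ to $z$. If it contributes $1$, it has a basis permuted cyclically by $\psi$; if moreover $m$ divides the length of the orbit, it contributes $m$ to $z_m$. Hence $z_m\geqslant m(z-b)$, where $b$ is the number of orbits whose length is not divisible by $m$. With~\eqref{e-cs} this yields
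$$b\geqslant\Bigl(1-\frac em\Bigr)z\geqslant\frac z{d+1}\geqslant\frac{|W|}{2d^2}.$$

However, all the conjugates $\psi^{-i}g\psi^i$ of an element $g$ lie in the span of $k[\psi]\,g\,k[\psi]$, which has dimension at most $d^2$. So every orbit has length at most $d^2$. Since $|C_W(\psi^i)|=|W|/|[W,\psi^i]|$, we get
$$b\leqslant\sum_{1\leqslant i\leqslant d^2,\ m\nmid i}|C_W(\psi^i)|<d^2\cdot\frac{|W|}{2d^4}=\frac{|W|}{2d^2},$$
a contradiction.
\end{proof}

\section{Reduction to a higher chief factor.\\ Proof of Theorem~\ref{t-deg}}

Let $\varphi$ be an automorphism of a finite soluble group $G$. A \emph{$\varphi$-chief factor} of $G$ is a chief factor $X$ of the semidirect product $G\langle\varphi\rangle$ that lies in $G$. We put $h_X=h(G/C_G(X))$. The next proposition does not assume that $\varphi$ is fixed-point-free.

\begin{proposition}\label{p-step}
Let $V$ be a $\varphi$-chief factor with $h_V>0$ on which the minimal polynomial of $\varphi$ has degree at most $d$. Then there is a $\varphi$-chief factor $X$ with $\omega(X)\leqslant\beta(V)$ such that
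\begin{itemize}
\item[\rm(a)] $h_V\leqslant h_X+11+32\log_2d$;
\item[\rm(b)] $h_V\leqslant h_X+1$ if all prime divisors of $|G|$ exceed $2d^4$.
\end{itemize}
\end{proposition}

\begin{proof}
Replace $G$ by $G/C_G(V)$, and put $H=G\langle\varphi\rangle$ and $n=\beta(V)$. Now $V$ is an irreducible $\mathbb F_pH$-module for some prime $p$, the group $G\ne1$ acts faithfully on it, and $h(G)=h_V$. Take $A\ne1$, $N$ and $F$ as in Lemma~\ref{l-class2}. A normal $p$-subgroup of $H$ acts trivially on $V$, so $p\nmid|A|$. Over the algebraic closure of $\mathbb F_p$, the module $V$ is therefore a direct sum of weight spaces $V_\lambda\ne0$ for $A$. The group $H$ permutes the weights $\lambda$, the subgroup $N$ fixes each of them, and $\bigcap_\lambda\ker\lambda=1$. Put
$$Z_\lambda=\{g\in F\mid [g,F]\leqslant\ker\lambda\},\qquad W_\lambda=F/Z_\lambda .$$
Then $Z_\lambda$ is normal in $N$, the group $W_\lambda$ is abelian, and $\bigcap_\lambda Z_\lambda=Z(F)=A$.

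Let $c=0$ under the hypothesis of (b), and $c=\lfloor9+32\log_2d\rfloor$ otherwise. For every soluble group $E$ of automorphisms of $W_\lambda$ we have
\begin{equation}\label{e-large}
|[W_\lambda,y]|>2d^4\qquad\text{for all }y\in E\setminus F_c(E).
\end{equation}
This is obvious in the first case, and is Lemma~\ref{l-small} in the second. Let $K_\lambda$ be the inverse image in $N$ of $F_c(N/C_N(W_\lambda))$.

\smallskip
\emph{Step 1. For each $\lambda$ there is $l\in\{1,\dots,n\}$ such that $[A,\varphi^l]\leqslant\ker\lambda$ and $[N,\varphi^l]\leqslant K_\lambda$, and also $[F,\varphi^l]\leqslant Z_\lambda$ if $c=0$.}

Take an irreducible $F\langle\varphi\rangle$-submodule $T$ of $\sum_iV_\lambda\varphi^i$. By Clifford's theorem,
$$T=U\oplus U\varphi\oplus\dots\oplus U\varphi^{s-1},$$
where $U$ is a homogeneous component for $F$ that is irreducible under $F\langle\psi\rangle$, with $\psi=\varphi^s$. We may choose $U\leqslant V_\lambda$. In fact $U$ is irreducible under $F$. Indeed, $\psi$ acts on the full matrix algebra $\End_FU$ as an inner automorphism, which fixes only scalars by Schur's lemma; so this algebra is one-dimensional. It follows that $Z_\lambda$ consists of the elements of $F$ acting on $U$ as scalars.

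Let $E$ be the group induced by $N\langle\psi\rangle$ on $W_\lambda$, and let $m$ be the order of $\psi$ modulo $F_c(E)$. The minimal polynomial $\mu(x)$ of $\psi$ on $U$ has degree at most $d$, since $\psi$ is a power of $\varphi$. By~\eqref{e-large} and Lemma~\ref{l-count}, it is divisible by some $x^m-\gamma$. The minimal polynomial of $\varphi$ on $T$ is $\mu(x^s)$, so $l=sm$ satisfies $l\leqslant\beta(V)=n$. The element $\varphi^l=\psi^m$ fixes $\lambda$, and its image lies in $F_c(E)$. As $F_c(E)$ meets the normal subgroup $N/C_N(W_\lambda)$ in $F_c(N/C_N(W_\lambda))$, all three inclusions follow.

\smallskip
\emph{Step 2. Conclusion.} Put $K=\bigcap_\lambda K_\lambda$. Since $\bigcap_\lambda C_N(W_\lambda)=C_N(F/A)=F$, we have $h(K)\leqslant c+1$. By Step~1 and Lemma~\ref{l-cover}, all chief factors $X$ of $H$ in $A$ and in $N/K$ satisfy $\omega(X)\leqslant n$. If $c=0$, then $K=F$, and the same holds for the chief factors in $F/A$.

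Let $R$ be the intersection of the subgroups $C_G(X)$ over all $\varphi$-chief factors $X$ with $\omega(X)\leqslant n$. Such factors exist because $A\ne1$, and one of them has $h_X=h(G/R)$. Thus $h_V\leqslant h_X+h(R)$.

Let $S=[S,R]$ be the last term of the lower central series of $R$. As $R$ stabilizes a series of $A$, we have $S\leqslant C_G(A)=N$. As $R$ stabilizes a series of $N/K$, we then have $S=[S,R,\dots,R]\leqslant K$. Hence $h(R)\leqslant c+2$, which proves~(a). If $c=0$, then $R$ stabilizes a series of the whole of $N$. So $S=1$ and $h(R)\leqslant1$, which proves~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-deg}]
Let $f(x)$ be the given identity. By the Jordan--H\"older theorem, each $\varphi$-chief factor is isomorphic, as a $\langle\varphi\rangle$-module, to a section of a characteristic elementary abelian section of $G$. So it is annihilated by $f(\varphi)$. Since $f(x)$ is non-zero modulo every prime divisor of $|G|$, the minimal polynomial of $\varphi$ on each $\varphi$-chief factor has degree at most $d$; in particular, $d\geqslant1$. Moreover, $\varphi$ is fixed-point-free on these factors~\cite[Lemma~10.1.3]{gor}, so Lemma~\ref{l-double} applies to them.

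The elements of $G$ centralizing all $\varphi$-chief factors form a nilpotent normal subgroup. Hence $h(G)\leqslant1+h_{V_0}$ for some $\varphi$-chief factor $V_0$. As long as $h_{V_i}>0$, let $V_{i+1}$ be the factor obtained from $V_i$ by Proposition~\ref{p-step}. Then
\begin{equation}\label{e-chain}
d\geqslant\beta(V_0),\qquad\beta(V_i)\geqslant\omega(V_{i+1})\geqslant2\beta(V_{i+1}).
\end{equation}
So the process stops at a factor $V_r$ with $h_{V_r}=0$ and $r\leqslant\log_2d$. Therefore
$$h(G)\leqslant1+(11+32\log_2d)\log_2d\leqslant1+43(\log_2d)^2.\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{t-irr}}

Let $\Phi_n(x)$ denote the $n$-th cyclotomic polynomial.

\begin{definition}
For $f(x)\ne0$ of degree $d$, let $\sigma(f)$ consist of the primes not exceeding $2d^4$, the primes dividing all coefficients of $f(x)$, and the primes dividing one of the non-zero resultants $\Res(f,\Phi_n)$, where $n\leqslant d$ and $\Phi_n(x)\nmid f(x)$.
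\end{definition}

\begin{proof}[Proof of Theorem~\ref{t-irr}]
We may assume that $G\ne1$. Again $f(x)$ is non-zero modulo every prime divisor of $|G|$, so we can construct $V_0,\dots,V_r$ as in the previous proof. This time Proposition~\ref{p-step}(b) applies and gives $h(G)\leqslant r+1$. We exhibit $r+1$ distinct irreducible factors of $f(x)$.

By~\eqref{e-chain}, the numbers $n_i=\omega(V_i)$ satisfy $d\geqslant\beta(V_0)\geqslant n_1>\dots>n_r$. For $i\geqslant1$, the characteristic $p$ of $V_i$ exceeds $n_i$, so a Jordan block of order $n_i$ has size $1$. Its eigenvalue is a common root of $f(x)$ and $\Phi_{n_i}(x)$ modulo $p$. Thus $p$ divides $\Res(f,\Phi_{n_i})$, and since $p\notin\sigma(f)$, the polynomial $\Phi_{n_i}(x)$ divides $f(x)$.

The characteristic of $V_0$ exceeds $\beta(V_0)$, so by Lemma~\ref{l-double} there is an eigenvalue on $V_0$ of order at least $2\beta(V_0)$. It is a root of $f(x)$ but of none of $\Phi_{n_1}(x),\dots,\Phi_{n_r}(x)$. Hence $f(x)$ has one more irreducible factor.
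\end{proof}

\begin{remark}\label{r-sigma}
In~\cite[Definition~5.2]{khu-moe} the excluded primes are those up to $B=(2d)^{2d}$, those dividing all coefficients of $f$, and those dividing $\Res(f/v,u/v)$, where $u=x^{B!}-1$ and $v=\gcd(f,u)$. These include $\sigma(f)$. Indeed, $2d^4\leqslant B$. If a prime $p>B$ divides $\Res(f,\Phi_n)$, where $n\leqslant d$ and $\Phi_n\nmid f$, then $f$ and $\Phi_n$ have a common root modulo $p$. It is a root of $u/v$. It is not a root of $v$, as $u$ is separable modulo $p$, so it is a root of $f/v$. Thus $p$ divides $\Res(f/v,u/v)$.
\end{remark}

\begin{remark}\label{r-sharp}
A standard construction gives groups $G_j$ of Fitting height $j$, of order avoiding any prescribed finite set of primes, with a fixed-point-free automorphism of order $2^j$. Start with $G_0=1$. Let a cyclic group $C$ of order $2^{j+1}$ act on $G_j$ through the given automorphism, and choose a new odd prime $p$. Put $G_{j+1}=V\rtimes G_j$, where $V$ is the $(-1)$-eigenspace of the involution of $C$ in the regular $\mathbb F_p[G_jC]$-module. A generator of $C$ is then fixed-point-free on $G_{j+1}$. The automorphism of $G_j$ has the elementary abelian identity $f(x)=(x^{2^j}-1)/(x-1)$, and $h(G_j)=\irr(f)=\log_2(\deg f+1)$.
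\end{remark}

\end{document}
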